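# Chordal signed bigraphs: strong orderings, minimal obstructions and near-linear recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Ye proved that a signed bipartite graph has a signed simplicial edge elimination ordering if and only if it contains no member of an explicit family $\mathcal F$. We strengthen the conclusion to a signed $\Gamma$-free ordering of the vertices, and we reduce $\mathcal F$ to the exact list of minimal obstructions. We extend the characterization to arbitrary signed graphs with loops, and give a deterministic recognition algorithm with running time $O((n+m)\log^3 n)$.

## 1. Introduction

In a *signed graph* every edge is either positive or negative. We write $N(v)$ for the neighbourhood of $v$, and $N^+(v)$ for the set of vertices joined to $v$ by a positive edge. A *bigraph* is a bipartite graph, with sides $X$ and $Y$. When one graph "contains" another, it contains it as an induced subgraph, possibly with the sides exchanged.

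Following Huang and Ye [7], an edge $uv$ of a signed bigraph is *signed simplicial* if every vertex of $N(u)-v$ is joined to every vertex of $N(v)-u$ by a positive edge. The bigraph is *chordal* if its edges can be deleted one at a time, each being signed simplicial when it is deleted. Chordality passes to induced subgraphs, by restricting the deletion order. If all edges are positive, we obtain the chordal bipartite graphs of Golumbic and Goss [4].

### Previous results

The best previous result is the main theorem of [7] (see also [10]): *a signed bigraph is chordal if and only if it is $\mathcal F$-free.* We recall the family $\mathcal F$ in Section 2. It is redundant, and [7] determines the minimal obstructions only among complete bigraphs. That paper gives no vertex-ordering characterization. It implies that greedy edge deletion recognizes the class in polynomial time, but states no running time.

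More is known without signs. A $0/1$ matrix is *$\Gamma$-free* if it has no submatrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.

- A bigraph is chordal if and only if the rows and columns of its biadjacency matrix can be ordered so that it is $\Gamma$-free [1, 6, 8].
- Such an ordering can be found, or shown not to exist, in time $O((n+m)\log n)$ [8, 9].
- A symmetric matrix with a $\Gamma$-free ordering has one that uses the same order for rows and columns. This is due to Farber [3] when the diagonal is all ones, and to Hell, Hernández-Cruz, Huang and Lin [5] in general.

### New results

A *strong ordering* of a signed graph is a linear order of its vertices such that
$$x<x',\quad y<y',\quad xy,\ xy',\ x'y\in E\quad\Longrightarrow\quad x'y'\text{ is a positive edge.}\tag{S}$$
A vertex $u$ is *simple* if any two distinct $v,v'\in N(u)$ satisfy
$$N(v)-u\subseteq N^+(v')\quad\text{or}\quad N(v')-u\subseteq N^+(v).$$
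The proper subfamily $\mathcal M\subset\mathcal F$ is listed in Section 2.

**Theorem 1.** *For a signed bigraph $G$ the following are equivalent.*

- (a) *$G$ is chordal.*
- (b) *$X$ has an ordering $x_1,x_2,\dots$ in which each $x_i$ is simple in $G-\{x_1,\dots,x_{i-1}\}$.*
- (c) *$G$ has a strong ordering.*
- (d) *$G$ is $\mathcal M$-free.*

*Moreover, $\mathcal M$ is exactly the set of minimal non-chordal signed bigraphs, so no member can be omitted.*

Condition (c) says that a single ordering is $\Gamma$-free for all the graphs obtained from $G$ by deleting any set of negative edges.

Next we drop bipartiteness. Let $\Sigma$ be any signed graph, possibly with signed loops. Then $v\in N(v)$ exactly when $v$ has a loop, and the four vertices in (S) need not be distinct. The *double cover* $\widetilde\Sigma$ is the signed bigraph whose biadjacency matrix is the signed adjacency matrix of $\Sigma$.

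**Theorem 2.** *A signed graph $\Sigma$, with loops allowed, has a strong ordering if and only if $\widetilde\Sigma$ is $\mathcal M$-free and no two adjacent vertices both have negative loops.*

If $\Sigma$ is bipartite, then $\widetilde\Sigma$ consists of two copies of $\Sigma$, and we recover (c)$\Leftrightarrow$(d). If all edges are positive, we recover the theorem of [3, 5] quoted above. The matrix $\left(\begin{smallmatrix}-&+\\+&-\end{smallmatrix}\right)$ shows that the condition on loops is needed.

**Theorem 3.** *Given a signed bigraph with $n$ vertices and $m$ edges, one can decide whether it is chordal, and if so find a strong ordering, in deterministic time $O((n+m)\log^3 n)$. The graphs of Theorem 2 can be recognized in the same time.*

We do not assume the theorem of [7]. Section 5 gives a short proof of it, whose tools we use again in Section 6.

## 2. The obstructions

The family $\mathcal F$ consists of the following graphs.

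**Cycles.** All even cycles of length at least $8$, with arbitrary signs.

**Bad hexagons.** A *bad hexagon* $abcdef$ is a signed bigraph on six vertices that has this spanning cycle and in which none of $ad,be,cf$ is a positive edge. Those with $0,1,2,3$ chords form the families $C_6,D,F_5,F_4$ of [7], respectively.

**Four small families.** In these biadjacency matrices, $*$ is an edge of either sign:
$$F_1=\begin{pmatrix}-&-\\-&-\end{pmatrix},\quad 
F_2=\begin{pmatrix}-&-&*\\ *&-&-\end{pmatrix},\quad 
F_3=\begin{pmatrix}-&-&*&*\\ *&*&-&-\end{pmatrix},\quad 
F_6=\begin{pmatrix}-&-&*&*\\ *&*&-&*\\0&0&*&-\\0&0&*&-\end{pmatrix}.$$
A *biclique* is a complete bipartite subgraph with both sides nonempty. It contains a member of $F_1\cup F_2\cup F_3$ exactly when two vertices on one side each meet at least two of its negative edges.

**Sums and joins.** A *head* is a biclique of one of two types. Signs not mentioned are arbitrary.

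- *Type 1* has sides $\{s,w\}$ and $\{y,z\}$, with $sy,sz$ negative.
- *Type 2* has sides $\{q,w\}$ and $\{s,y,z\}$, with $qy,qz,ws$ negative.

The vertex $s$ is the *neck*, and the other vertices form the *body* $B$. A *tadpole* is a head together with an arbitrarily signed path $p_1\dots p_k$ attached at $p_1=s$. Its *end* is $p_k$, and it is *bare* if $k=1$.

Let $T,T'$ be disjoint tadpoles with ends $x,x'$. Their *sum* is obtained by identifying $x$ with $x'$.

To form a *join*, place $x,x'$ either on the same side or on opposite sides. Add positive edges from $x'$ to all vertices of $T$ on the side opposite to $x'$, and likewise from $x$ to $T'$. There is one exception: if $T$ is bare of type 1 and $x,x'$ are on opposite sides, then $x'w$ may have either sign. The same exception applies to $T'$.

The wording in [7] can be read as excluding same-side joins with a bare tadpole of type 1. We allow them, and show in Section 6 that they are redundant.

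### The minimal list

Call a tadpole *reduced* if it has type 1 and at most one of $wy,wz$ is negative, or it has type 2 and $wy,wz,qs$ are all positive. The family $\mathcal M$ consists of:

1. all signed even cycles of length at least $8$;
2. the four graphs obtained from $F_1,F_2,F_3,F_6$ by making every $*$ positive;
3. the bad hexagons that contain no member of $F_1\cup F_2$;
4. all sums of two reduced tadpoles;
5. the joins of two reduced tadpoles $T,T'$ that satisfy the following condition and its counterpart for $T'$: if $T$ is bare of type 1, then $x,x'$ are on opposite sides and at most one of $wy,wz,wx'$ is negative.

## 3. Strong orderings

For fixed $u$, the relation $N(v)-u\subseteq N^+(v')$ is transitive. Hence the neighbours of a simple vertex $u$ can be listed as $v_1,\dots,v_d$ so that
$$N(v_i)-u\subseteq N^+(v_j)\qquad(i<j).\tag{1}$$
In a bigraph, $uv_1$ is then signed simplicial. Vertices of degree at most one are simple.

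Say that $s$ *dominates* $u$ if $N(u)\subseteq N^+(s)$. This relation is also transitive.

**Lemma 4.** *In any signed graph, a vertex dominated by a simple vertex is simple.*

*Proof.* Let the simple vertex $s$ dominate $u$, and let $v,v'\in N(u)$ be distinct. We may assume $N(v)-s\subseteq N^+(v')$. Since $s\in N^+(v')$, we get $N(v)\subseteq N^+(v')$. ∎

**Lemma 5.** *A chordal signed bigraph $G$ with $X\ne\emptyset$ has a simple vertex in $X$.*

*Proof.* We use induction on the number of edges, the edgeless case being trivial. Let $uv$, with $u\in X$, be the first edge deleted. The chordal graph $G'=G-uv$ has a simple vertex $s\in X$.

If $s\notin N_G(v)$, then $s$ and its neighbours have the same neighbourhoods in $G$ as in $G'$. So $s$ is simple in $G$.

Otherwise either $s=u$, or $s$ dominates $u$ in $G'$ because $uv$ is signed simplicial. By Lemma 4, $u$ is simple in $G'$. In $G$ we also have $N(v)-u\subseteq N^+(v')$ for every $v'\in N(u)-v$. Hence $u$ is simple in $G$. ∎

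**Proof that (a), (b) and (c) are equivalent.** Repeated use of Lemma 5 gives (a)$\Rightarrow$(b).

Assume (b). Let $M(x,y)$ be $0$, $1$ or $2$ according as $xy$ is a nonedge, a negative edge or a positive edge. Keep the given order of $X$. Order $Y$ by increasing value of
$$\sum_i 3^iM(x_i,y),\tag{2}$$
breaking ties arbitrarily. The relative order of the two sides is irrelevant to (S).

Let $y<y'$ be neighbours of $x_i$. In $G-\{x_1,\dots,x_i\}$, one of them dominates the other. If $y$ dominates $y'$, then $M(x_j,y)\ge M(x_j,y')$ for all $j>i$. The order (2) then forces equality for all these $j$, so $y'$ also dominates $y$. Thus $y'$ dominates $y$ in either case, which is (S). This proves (c).

Assume (c), and delete the edges $xy$, with $x\in X$, in lexicographic order. When $xy$ is deleted, any other remaining edges $xy'$ and $x'y$ have $y'>y$ and $x'>x$. By (S), $x'y'$ is a positive edge, and it has not yet been deleted. This proves (a). ∎

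## 4. Arbitrary signed graphs

We deduce Theorem 2 from Theorem 1, whose proof is completed independently in Sections 5 and 6.

A strong ordering of $\Sigma$, used on both sides, is a strong ordering of $\widetilde\Sigma$. If $u<v$ are adjacent and $u$ has a loop, then (S) gives $v$ a positive loop. This proves necessity.

Now let $\Sigma$ satisfy the two conditions of Theorem 2. Both pass to induced subgraphs. Call $u$ *leading* if it is simple and, in case $u$ has a loop, any two vertices of $N(u)-u$, equal or not, are joined by a positive edge.

**Lemma 6.** *If $\Sigma$ is nonempty, it has a leading vertex. Every vertex dominated by a leading vertex is leading.*

*Proof.* We prove the second statement first. Let a leading vertex $s$ dominate $u$. Then $u$ is simple by Lemma 4. Suppose $u$ has a loop. Then $u\in N^+(s)$, so $s\in N(u)\subseteq N^+(s)$, and $s$ has a positive loop. Hence any two vertices of $N^+(s)$, and in particular of $N(u)$, are joined positively. So $u$ is leading.

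Since $\widetilde\Sigma$ is chordal, Lemma 5 gives a simple vertex $u$ of $\Sigma$. List its neighbours as in (1). If $u$ has no loop, or if $v_1=u$, then $u$ is leading. So assume that $u$ has a loop and $v:=v_1\ne u$. Then
$$N(v)-u\subseteq N^+(t)\qquad\text{for all }t\in N(u)-v.\tag{3}$$
Taking $t=u$ shows that $N(v)\subseteq N(u)$.

Suppose $v$ has no loop. By (3) and the symmetry of adjacency, each $t\in N(v)-u$ satisfies $N(u)-v\subseteq N^+(t)$. For distinct $t,t'\in N(v)-u$ we may assume $N(t)-u\subseteq N^+(t')$, and then $N(t)\subseteq N^+(t')$ because $u\in N^+(t')$. So $v$ is simple, and hence leading.

Suppose $v$ has a loop. Then $v\in N(v)-u$, so (3) gives $N(u)=N(v)=:K$. It also shows that all pairs in $K$ are joined positively, except possibly the loops at $u$ and $v$. One of these two loops is positive. If it is the loop at $v$, then $u$ is leading. If it is the loop at $u$, then $u$ dominates $v$, so $v$ is simple and therefore leading. ∎

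We finish by adapting Farber's partial-order argument [3, 5]. We prove the following statement by induction on the number of vertices.

> If $\prec$ is a strict partial order such that $u\prec v$ implies that $v$ dominates $u$, then some strong ordering extends $\prec$.

By Lemma 6 there is a $\prec$-minimal leading vertex $u$. Fix a linear extension $L$ of $\prec$. In $\Sigma-u$, put $v\prec'v'$ if $v'$ dominates $v$, and either $v$ does not dominate $v'$ or $v$ precedes $v'$ in $L$. This is a strict partial order extending the restriction of $\prec$. It is total on $N(u)-u$, because $u$ is simple.

Take a strong ordering of $\Sigma-u$ extending $\prec'$, and put $u$ first. By symmetry, we need only check (S) when $x=u$. If $y=u$, it holds because $u$ is leading. Otherwise $y\prec'y'$, so $x'\in N(y)-u\subseteq N^+(y')$.

Taking $\prec$ to be empty proves Theorem 2. ∎

## 5. A short proof of the Huang–Ye theorem

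**Proposition 7** ([7]). *A signed bigraph is chordal if and only if it is $\mathcal F$-free.*

Call two vertices $u,v$ on opposite sides, adjacent or not, a *clean pair* if all of $N(u)-v$ is joined positively to all of $N(v)-u$.

**Lemma 8.** *No member of $\mathcal F$ has a clean pair.*

*Proof.* For cycles, bad hexagons and the four matrices, this is immediate by inspection.

Consider a sum or join. The graphs $T-x$ and $T'-x'$ are connected, each has an edge, and there is no edge between them. Each of $x,x'$ has neighbours in both. So a clean pair must lie within one of them, say $T-x$.

Suppose the pair meets the path $p_1\dots p_{k-1}$, and let $p_i$ be its member of largest index. The other member has a neighbour in $B\cup\{p_1,\dots,p_{i-1}\}$, and that neighbour is not adjacent to $p_{i+1}$. If instead the pair lies in $B$, then some negative edge of the head avoids it. In neither case is the pair clean. ∎

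By Lemma 8, chordal signed bigraphs are $\mathcal F$-free. Also, deleting a signed simplicial edge $uv$ preserves $\mathcal F$-freeness, since a new member of $\mathcal F$ would contain $u,v$ as a clean pair.

It therefore suffices to show that every $\mathcal F$-free graph with an edge has a signed simplicial edge. **For the rest of this section, $G$ is a counterexample with the fewest vertices.** It is connected.

### 5.1 The case without an induced $2K_2$

A *pivot* of a biclique is a pair of its vertices, one on each side, that meets all its negative edges.

Every biclique of $G$ has a pivot. Indeed, three disjoint negative edges would span a bad hexagon, so by König's theorem two vertices meet all negative edges. If they lie on the same side, then one of them meets at most one negative edge, since $F_1,F_2,F_3$ are excluded. That vertex can be replaced by one on the other side.

Suppose $G$ has no induced $2K_2$. Then the neighbourhoods on each side are nested. So there are strict chains
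$$\emptyset=X_0\subset X_1\subset\dots\subset X_t=X,\qquad Y=Y_1\supset\dots\supset Y_t\supset Y_{t+1}=\emptyset$$
such that the vertices of $X_i\setminus X_{i-1}$ have neighbourhood $Y_i$, and those of $Y_i\setminus Y_{i+1}$ have neighbourhood $X_i$. Let $Q_i$ be the biclique $X_i\times Y_i$. Every pivot $(a,b)$ of $Q_i$ has $a\in X_{i-1}$ or $b\in Y_{i+1}$, since otherwise $ab$ is signed simplicial.

Call $i$ *upper* if every pivot of $Q_i$ has $b\in Y_{i+1}$, and *lower* if every pivot has $a\in X_{i-1}$. The index $1$ is upper, and $t$ is lower but not upper. Choose $i<j$ with $i$ upper, $j$ lower and $j-i$ minimal. Put $R=X_i\times Y_j$.

We claim that *all negative edges of $Q_i\cap Q_{i+1}$ and of $Q_{j-1}\cap Q_j$ lie in $R$.* This is trivial if $j=i+1$. Otherwise let $i<k<j$. Since $k$ is neither upper nor lower, $Q_k$ has pivots $(a,b')$ and $(a',b)$ with $b'\notin Y_{k+1}$ and $a'\notin X_{k-1}$. Then $a\in X_{k-1}$ and $b\in Y_{k+1}$.

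The only possible negative edges of $Q_k$ are $ab$ and $a'b'$. The edge $ab$ is negative, because $(a',b')$ is not a pivot. So $ab$ is the unique negative edge of $Q_{k-1}\cap Q_k$, and also of $Q_k\cap Q_{k+1}$. It is therefore the same edge for every $k$, and it lies in $Q_i\cap Q_j=R$. This proves the claim.

Two disjoint negative edges of $R$ would span a bad hexagon together with a vertex of $X_j\setminus X_{j-1}$ and a vertex of $Y_i\setminus Y_{i+1}$. So the negative edges of $R$, if any, share an end. By symmetry we may assume this end lies in $Y$.

Let $(a,b)$ be a pivot of $Q_j$. Since $j$ is lower, $a$ lies in $X_{j-1}$ and cannot be replaced by a vertex outside $X_{j-1}$. Hence $Q_j$ has a negative edge $ac$ with $c\ne b$. By the claim, $ac$ lies in $R$. Every negative edge of $R$ then meets both $c$ and the pivot, so $ac$ is the only one.

By the claim again, the other negative edges of $Q_j$ join $b$ to $X_j\setminus X_{j-1}$. There are at least two of them, say $a_1b$ and $a_2b$. Otherwise $c$ and some vertex of $X_j\setminus X_{j-1}$ would form a pivot.

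Since $R$ has just one negative edge, the symmetric argument applies to $Q_i$. It gives $d\in X_i-a$ and negative edges $db_1,db_2$ with $b_1,b_2\in Y_i\setminus Y_{i+1}$. The rows $d,a,a_1,a_2$ and columns $b_1,b_2,c,b$ form a member of $F_6$, a contradiction.

### 5.2 The case with an induced $2K_2$

A *piece* is a vertex set inducing a connected graph with at least one edge. Two sets are *anticomplete* if they are disjoint and no edge joins them. A vertex is *complete* to a set if it is adjacent to all vertices of that set on the opposite side. For a set $C$, let $N(C)$ be the set of its neighbours outside $C$, and let $N[C]=C\cup N(C)$.

**Lemma 9** (cf. [7, Lemma 4.1]). *Let distinct vertices $s,t$ each have neighbours in both of two anticomplete pieces. If $s,t$ are on opposite sides, then $st$ is a positive edge. Otherwise they have a common neighbour in each piece.*

*Proof.* Take a shortest $s$–$t$ path through each piece. The two paths form a cycle whose only possible chord is $st$. If $st$ is not an edge, the cycle has length $4$. If it is an edge, both paths have length $3$, and $st$ is positive because there is no bad hexagon. ∎

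**Lemma 10.** *Let $U,U'$ be pieces, with $U$ a component of $G-N[U']$. Then there are a head, with body $B\subseteq U$ and neck $s$, and a piece $C\supseteq U'$ anticomplete to $B$, such that $s\in N(C)$ and every vertex of $N(C)$ is complete to $B$.*

*Proof.* Choose a maximal piece $C\supseteq U'$ such that $U\setminus N[C]$ spans an edge. Let $H$ be a component of $G[U\setminus N[C]]$ with an edge, and put $S=N(C)$.

By maximality, each vertex of $S$ is adjacent to an end of every edge of $H$, so it is complete to $H$. Since $N(U)\subseteq N(U')$, we have $N(H)=S$. By Lemma 9, vertices of $S$ on opposite sides are joined positively. It suffices to find a head with body in $H$ and neck in $S$. Suppose there is none.

Let $Z$ be the set of vertices of $H$ that have a negative edge to $S$. If $uv$ is signed simplicial in $H$, then
$$\big(N_H(u)\cup N_H(v)\big)\setminus\{u,v\}\ \text{ meets }Z,\tag{4}$$
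since otherwise $uv$ is signed simplicial in $G$. By the minimality of $G$, such an edge $uv$ exists. Hence $Z\ne\emptyset$.

*No two vertices $h,h'\in Z$ have a common neighbour $v$ in $H$.* Suppose they do, and let $hs,h's'$ be negative with $s,s'\in S$. If $s=s'$, we have a head of type 1. Otherwise $s,s'$ have a common neighbour $c\in C$ by Lemma 9, and $v\,h\,s'\,c\,s\,h'$ is a bad hexagon.

*Every $h\in Z$ is simple in $H$.* Let $hs$ be negative with $s\in S$, and suppose $h$ is not simple. Then there are distinct $v,v'\in N_H(h)$, and vertices $a\in N_H(v)-h$ and $a'\in N_H(v')-h$, such that neither $av'$ nor $a'v$ is a positive edge. If $a=a'$, then $a,h,v,v',s$ form a head of type 2. Otherwise $h\,v\,a\,s\,a'\,v'$ is a bad hexagon.

Take $h\in Z$. Being simple, it lies on a signed simplicial edge of $H$. By (4) and the first statement in italics, $h$ has a neighbour $h'\in Z$. That statement also shows that (4) fails for $hh'$, so $hh'$ is not signed simplicial in $H$.

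Choose $v\in N_H(h)-h'$ and $a\in N_H(h')-h$ such that $av$ is not a positive edge. Let $hs,h's'$ be negative with $s,s'\in S$. Then $h\,h'\,a\,s\,s'\,v$ is a bad hexagon, a contradiction. ∎

Since $G$ has an induced $2K_2$, we can choose anticomplete pieces $U,U'$ with $U\cup U'$ maximal. Each is a component of $G$ minus the closed neighbourhood of the other. Applying Lemma 10 in both directions gives $(B,s,C)$ and $(B',s',C')$, with $B'\subseteq C$ and $B\subseteq C'$.

Let $P=p_1\dots p_k$ be a shortest path in $C\cup\{s\}$ from $s$ to a vertex $x$ that has a neighbour in $B'$. Then $T=B\cup P$ induces a tadpole with end $x$, and $P-x$ is anticomplete to $B'$. Define $P',x',T'$ symmetrically.

If $P-x$ and $P'-x'$ meet or are joined by an edge, take a shortest $s$–$s'$ path in their union. With $B$ and $B'$ it induces a sum, which is impossible. Hence $W=T-x$ and $W'=T'-x'$ are anticomplete pieces.

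If $x=x'$, then $T\cup T'$ induces a sum. So $x\ne x'$. Both vertices have neighbours in $W$ and in $W'$, so $T$ and $T'$ are disjoint. We show that they induce a join. By symmetry, it suffices to examine the edges from $x'$ to $T$.

*Adjacency to the body.* The connected set $W'$ meets $C$. It avoids $N(C)$, whose vertices all have neighbours in $B$. So $W'\subseteq C$ and $x'\in N(C)$. Hence $x'$ is complete to $B$.

*The path.* Choose $b,b'\in B$ so that $b'bp_1\dots p_k$ is an induced path. If $x,x'$ are on opposite sides, then $xx'$ is a positive edge by Lemma 9. Otherwise extend the path by a common neighbour of $x,x'$ in $W'$; it stays induced.

In both cases $x'$ is adjacent to the last vertex of the path and to one of the first two. As there is no induced cycle of length at least $6$, it is adjacent to every second vertex. An edge $x'p_i$ with $i<k$ is then the only chord of a hexagon, so it is positive.

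*Signs on the body.* If $x'$ is on the side of $s$, Lemma 9 applied to $B$ and $C$ gives a common neighbour $c\in C$ of $s$ and $x'$. There are four cases, in each of which $y$ and $z$ are interchangeable.

- **Type 1, with $x'$ on the side of $s$.** If $x'y$ is negative, then $w\,y\,s\,c\,x'\,z$ is a bad hexagon.
- **Type 1, with $x'$ opposite to $s$.** If $x'w$ is negative and $k\ge2$, then $B\cup\{s,x'\}$ is a head of type 2 with neck $x'$, and it forms a sum with $T'$. If $k=1$, a join allows either sign.
- **Type 2, with $x'$ on the side of $s$.** If $x'q$ is negative, then $y\,q\,s\,c\,x'\,w$ is a bad hexagon. If $x'w$ is negative, then $B\cup\{x'\}$ is a head with neck $x'$, and it forms a sum with $T'$.
- **Type 2, with $x'$ opposite to $s$.** If $x'y$ is negative, then $x'y,qz,ws$ span a bad hexagon.

So all signs are as required, and $T\cup T'$ induces a join. This contradiction proves Proposition 7. ∎

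## 6. The minimal obstructions

By Proposition 7, every minimal non-chordal signed bigraph belongs to $\mathcal F$. To complete Theorem 1, we show that the minimal members of $\mathcal F$ are exactly those in $\mathcal M$.

### 6.1 Members of $\mathcal F\setminus\mathcal M$ are not minimal

For bad hexagons this holds by definition. A negative $*$ in $F_2$ gives $F_1$, and a negative $*$ in $F_3$ gives a member of $F_2$. In $F_6$, a negative $*$ in row 2 or column 3 gives a member of $F_1\cup F_2\cup F_3$. If the remaining $*$, in position $(1,4)$, is negative, then rows $1,2,3$ and columns $2,3,4$ form a bad hexagon.

Now let $J$ be a sum or join. It properly contains a member of $F_1\cup F_2$ in each of these cases:

- $T$ has type 1, and both $wy,wz$ are negative;
- $T$ has type 2, and $wy$ or $wz$ is negative;
- $J$ is an opposite-side join, $T$ is bare of type 1, and two of $wy,wz,wx'$ are negative.

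If $T$ has type 2 and $qs$ is negative, deleting $z$ leaves a head of type 1 with neck $s$. So $J-z$ is again a sum or join.

It remains to treat same-side joins in which $T$ is bare of type 1. Here $\{x,x',y,z\}$ is a head of type 1 with neck $x$, in which $x'$ plays the role of $w$.

- If $T'$ is not bare, then $J-w$ is an opposite-side join of this head and the tadpole $T'-x'$.
- If $T'$ is bare of type 1, then $J-\{w,w'\}\in F_3$.
- If $T'$ is bare of type 2, then $J-w\in F_6$, with rows $x,x',y',z'$ and columns $y,z,w',q'$.

### 6.2 Members of $\mathcal M$ are minimal

Proper induced subgraphs of cycles are forests, which are $\mathcal F$-free. The only members of $\mathcal F$ with at most five vertices are those of $F_1\cup F_2$. This settles the listed hexagons and the listed versions of $F_1,F_2,F_3$.

The listed version of $F_6$ has no induced $2K_2$, so a smaller obstruction in it would belong to $F_1\cup\dots\cup F_5$. Its two maximal bicliques have pivots, which excludes $F_1,\dots,F_4$. They share only one negative edge, which excludes $F_5$.

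Let $J\in\mathcal M$ be a sum or join, and let $K$ be a member of $\mathcal F$ contained in $J$. By Lemma 8, $K$ has no signed simplicial edge. It has no isolated vertex either, so it has no simple vertex. In particular, its minimum degree is at least two. We show that $K=J$.

**Claim.** *Either $T\subseteq K$, or $K$ is disjoint from $T-x$.*

*Case 1: $K$ contains an edge of the body $B$.* Let $Q$ be the biclique formed by the head of $T$, together with $x'$ if $J$ is a join. All neighbours of $B$ lie in $Q$. For type 1, the negative edges of $Q$ are $sy$, $sz$ and at most one edge at $w$. For type 2, they are $qy,qz,ws$. So $Q$ has a pivot, which can be chosen in the head when $k\ge2$.

If $K$ misses a vertex of the head, then $Q\cap K$ has a pivot inside $B$. To see this, assume by symmetry that $z\in K$.

- For type 1, $w\in K$, and $(w,z)$ is a pivot.
- For type 2, $(w,z)$ is a pivot if $w\in K$ and one of $q,y$ is missing. Otherwise $(q,z)$ is a pivot.

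Such a pivot would be a signed simplicial edge of $K$. Hence $K$ contains the whole head.

Let $j$ be maximal with $p_1,\dots,p_j\in K$, and suppose $j<k$. If $j=1$, a pivot of $Q$ in the head is signed simplicial in $K$. If $j\ge2$, then $p_j$ is simple in $K$: either it has degree one, or its two neighbours are $p_{j-1}$ and $x'$, and $x'$ dominates $p_{j-1}$. Both outcomes are impossible, so $T\subseteq K$.

*Case 2: $K$ contains no edge of $B$.* Then $K\cap T$ is a forest. Suppose it has a vertex other than $x$. A vertex of $T-x$ has no neighbour outside $T$, except possibly $x'$ in a join. So no vertex other than $x$ is isolated in the forest, $J$ is a join, and every leaf $\ell\ne x$ is adjacent to $x'$.

Let $r$ be the neighbour of such a leaf $\ell$ in the forest. If $r\ne x$, then $\ell r$ is an edge of $T-x$ outside $B$, so $k\ge 2$. Then $x'$ dominates $r$, and $\ell$ is simple, which is impossible. Hence the forest is a star centred at $x$, and $x,x'$ are on the same side.

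By the definition of $\mathcal M$, the tadpole $T$ is not bare of type 1. So $x$ meets at most one negative edge of $T$. Choose a leaf $\ell\ne x$ so that all edges of the star other than $x\ell$ are positive. All edges from $x$ to $T'$ are positive too, so $N_K(x')-\ell\subseteq N^+(x)$. Thus $\ell$ is simple, a contradiction. This proves the claim.

The claim also holds for $T'$. Since $K\not\subseteq\{x,x'\}$, we may assume $T\subseteq K$. If $K\ne J$, then $K$ is $T$ or $T\cup\{x'\}$. For $k\ge2$, the vertex $x=p_k$ is then simple, as in Case 1. For $k=1$, the graph $K$ is a biclique with a pivot. Both are impossible, so $K=J$.

This completes the proof of Theorem 1. ∎

## 7. Recognition in near-linear time

We repeatedly delete simple vertices of $X$. By Lemma 5 and Theorem 1(b), this exhausts $X$ if and only if $G$ is chordal, whatever choices are made. The task is to detect quickly when a vertex becomes simple. Let $\Lambda\subseteq X$ be the set of vertices not yet deleted.

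### 7.1 A data structure

The next lemma uses the congruence-closure technique of Downey, Sethi and Tarjan [2].

**Lemma 11.** *Let $X$ be linearly ordered, and let $O(n)$ subsets of $X$ of total size $O(m)$ be given, among them the empty set. An* alarm *may be set at any time. It names two of the sets $c,c'$ and an interval $I$, and must ring as soon as $c\cap I\cap\Lambda=c'\cap I\cap\Lambda$. All deletions and $a$ alarms can be handled in time $O((n+m)\log^3n+a\log^2n)$.*

*Proof.* Use the binary tree of dyadic intervals of $X$. Create a node $(c,I)$ for every dyadic interval $I$ and every set $c$ meeting $I$, with pointers to its parent and children. There are $O(m\log n)$ nodes.

For each $I$, partition the nodes over $I$ by their *trace* $c\cap I\cap\Lambda$, and store at each node the label of its class. The empty trace has label $0$, which is also used for nodes that were not created. Deletions can only merge classes. In a merge we relabel the smaller class, except that class $0$ is never relabelled. So each node is relabelled $O(\log n)$ times.

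If $I$ is not a singleton, the *key* of $(c,I)$ is the pair of labels of its children. Two nodes over $I$ have equal traces exactly when they have equal keys. Keep these nodes in a balanced search tree ordered by key. The initial partitions are built from the bottom up by sorting keys.

To delete $x$, give label $0$ to the nodes over $\{x\}$, and then ascend through the intervals containing $x$. At each interval, remove the nodes with a relabelled child and reinsert them with their new keys. On reinsertion, merge the node's class with class $0$ if its key is $(0,0)$, and otherwise with the class of a node of equal key, if there is one. This restores the partitions. Each relabelling causes $O(1)$ search-tree operations, so the total cost is $O((n+m)\log^3n)$.

Split each alarm into $O(\log n)$ conditions on dyadic intervals, and count those not yet satisfied. Each condition compares two labels, and is rechecked only when one of its two nodes is relabelled. This costs $O(\log^2n)$ per alarm. ∎

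### 7.2 Proof of Theorem 3

**Step 1: an unsigned matrix.** Form a $0/1$ matrix $L$ with rows indexed by $X$ and with two columns, $N^+(y)$ and $N(y)$, for each $y\in Y$.

If $G$ is chordal, then $L$ has a $\Gamma$-free ordering. Indeed, take a strong ordering and put $N^+(y)$ immediately before $N(y)$. Two columns belonging to the same $y$ are nested and form no $\Gamma$. A $\Gamma$ in columns belonging to $y<y'$ would violate (S).

Using [8, 9], find a $\Gamma$-free ordering of $L$ in time $O((n+m)\log n)$, or reject. Apply Lemma 11 to the columns of $L$ with this row order. This order need not be the order in which $X$ is later deleted.

**Step 2: comparisons as alarms.** For $u\in\Lambda$ and $y,y'\in N(u)$, write $y\le_u y'$ if
$$(N(y)\cap\Lambda)-u\subseteq N^+(y').$$
This relation is transitive, and once it holds it continues to hold.

Put $c=N(y)$ and $c'=N^+(y')$. If these columns are disjoint, then $y\le_u y'$ says that $c$ has empty trace outside $u$. Otherwise let $r$ be their first common row. Since $L$ is $\Gamma$-free, from row $r$ onwards the earlier column is contained in the later one. So the common rows form a final segment of the earlier column. Binary search therefore finds $r$, or detects disjointness, in time $O(\log^2n)$.

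Now $y\le_u y'$ is equivalent to the following two conditions:

- $c$ has empty trace on the rows before $r$, other than $u$;
- if $c'$ precedes $c$, the two columns have equal traces on the rows from $r$ onwards, other than $u$.

In every case, $O(1)$ alarms detect when $y\le_u y'$ becomes true.

**Step 3: suspended sorting.** For every $u\in X$, run merge sort on $N(u)$ with the relation $\le_u$. To compare $y$ with $y'$, set alarms for both $y\le_u y'$ and $y'\le_u y$, and suspend this sort until one of the two relations holds.

Earlier answers remain true. So when the sort for $u$ finishes, $u$ is simple in $G[\Lambda\cup Y]$, and we delete it. If $\Lambda\ne\emptyset$ and every remaining sort is suspended, then no vertex of $\Lambda$ is simple. We then reject, which is correct by Lemma 5.

The sorts make $O(m\log n)$ comparisons in total. By Lemma 11, the running time is $O((n+m)\log^3n)$.

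**Step 4: output.** If all of $X$ is deleted, the deletion order satisfies Theorem 1(b). Sort $Y$ according to (2), by comparing the sparse columns from their last entries. In merge sort, the cost of each comparison can be charged to the column it outputs, so this takes time $O((n+m)\log n)$. By Section 3 the result is a strong ordering, and listing the edges lexicographically gives an edge elimination ordering.

For a general signed graph $\Sigma$, run the algorithm on $\widetilde\Sigma$ and check for adjacent vertices with negative loops. ∎
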